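\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}^1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}

\title{Instantons on $\Sigma\times S^1\times\R$ and stable bundles:\\ a proof by convexity}
\author{Claude}
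\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Owens' theorem, conjectured by Donaldson, which identifies finite energy $U(2)$--instantons on $\Sigma\times S^1\times\R$ with rank 2 holomorphic bundles on $\Sigma\times\CP$ that are stable over $0$ and $\infty$. The main estimate is an ordinary differential inequality in the variable along the cylinder.

\medskip\noindent
\textbf{AMS Classification numbers}\quad Primary: 53C07. Secondary: 14J60, 57R58.

\noindent
\textbf{Keywords}\quad Instanton, Hermitian--Einstein metric, ruled surface, logarithmic convexity
\end{abstract}

\section{Introduction}

Fix a compact Riemann surface $\Sigma$. The cylinder $X=\Sigma\times S^1\times\R=\Sigma\times\C^*$ is the complement of two curves $\Sigma_0,\Sigma_\infty$ in the surface $S=\Sigma\times\CP$.

Write $\cM$ for the moduli space of finite energy $U(2)$--instantons on $X$ which have degree 1 along $\Sigma$. Twisting by the flat line bundle of order two on $S^1$ gives an involution $\cI$ of $\cM$. Write $\cZ$ for the set of rank 2 holomorphic bundles on $S$, with suitably fixed determinant, which are stable on $\Sigma_0$ and $\Sigma_\infty$. The instantons of energy $e$ form a space $\cM_e$, and the bundles with $2\pi^2(4c_2-c_1^2)=e$ form a space $\cZ_e$. Precise definitions are in Section \ref{defs}.

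Owens \cite{ow} proved the following theorem, confirming a conjecture of Donaldson \cite{d3}.

\begin{maintheorem}\label{main}
The holomorphic bundle on $X$ defined by an instanton $A$ is the restriction of a unique element $\Psi([A])$ of $\cZ$. The resulting map $\Psi\colon\cM/\cI\to\cZ$ is a bijection, and for every $e$ it restricts to a homeomorphism $\cM_e/\cI\to\cZ_e$.
\end{maintheorem}

As in \cite{ow}, we construct $\Psi$ and then show in turn that it is injective, surjective and bicontinuous. What is new is the way the metrics are controlled. Let $K$ be a fixed Hermitian metric on a bundle in $\cZ$, projectively flat on $\Sigma_0$ and $\Sigma_\infty$. Let $H$ solve the instanton equation, with $\det H=\det K$, and let $N(t)$ be the mean of $\Tr(K^{-1}H)$ over $\Sigma\times S^1\times\{t\}$. The Bochner formula and the Poincar\'e inequality on $\Sigma$ give
\[
(\log N)''\ \ge\ 2\lambda\Bigl(1-\frac2N\Bigr)-o(1)\qquad\text{as }|t|\to\infty,
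\]
where $\lambda>0$ because of stability. So $\log N$ is uniformly convex wherever both $N$ and $|t|$ are large, and integrating twice bounds $N$. This one bound gives surjectivity, the energy formula and the continuity of $\Psi^{-1}$. The same two ingredients give injectivity.

Apart from linear elliptic theory, we quote Uhlenbeck's compactness theorem for small energy, the classical facts about stable bundles on a curve, and Donaldson's solution of the Dirichlet problem, which has no stability hypothesis. These are Theorems \ref{uhl}, \ref{curve} and \ref{dirichlet}. The proof in \cite{ow} uses the convergence and exponential decay theorems of \cite{mmr}, Donaldson's existence theorem on compact surfaces \cite{d1}, the chamber structure of the K\"ahler cone, and an argument to exclude bubbling and loss of energy in a limit of instantons on $S$. None of these is needed here.

The use of the universal bundle to define $\Psi$, and the plan of proving it continuous by controlling transition functions, are taken from \cite{ow}. Comparing metrics through $\Tr(K^{-1}H)$ is due to Donaldson \cite{d1,d2}. Guo \cite{guo} treated cylinders over nontrivial circle bundles. The closest later work is that of S\'a Earp \cite{se} and Jacob and Walpuski \cite{jw}, who prove existence on asymptotically cylindrical K\"ahler manifolds. Their $C^0$ estimate combines a barrier, the Donaldson functional on slices and an energy bound, and \cite{jw} then uses the Poincar\'e inequality on slices to obtain decay. Exhaustion by Dirichlet problems appears in Mochizuki \cite{mo} and Zhang \cite{zh}, where the $C^0$ estimate comes from Simpson's method of destabilising subsheaves. Logarithmic convexity of $L^2$ norms is a classical device, but we have not seen it used for this estimate.

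\section{Definitions and conventions}\label{defs}

Choose a K\"ahler metric on $\Sigma$, put $z=e^{t+i\theta}$, and give $X$ the product metric $g_\Sigma+d\theta^2+dt^2$ and the complex orientation. Norms on $X$ refer to this metric, and $\Lambda$ is contraction with its K\"ahler form. We write $Y=\Sigma\times S^1$, $Y_t=Y\times\{t\}$ and $\Sigma_z=\Sigma\times\{z\}$. Functions on $Y_t$ or $\Sigma_z$ are integrated against the volume measure \emph{scaled to have total mass one}. A superscript $0$ denotes the trace-free part.

Let $E$ be a Hermitian bundle of rank 2 and degree 1 on $\Sigma$. Fix a unitary connection on $\det E$, which makes it a Hermitian holomorphic line bundle $\cL$. Bundles pulled back from $\Sigma$ or from $\CP$ keep their names.

\begin{definition}
An \emph{instanton} is a unitary connection $A$ on $E\to X$ which induces the fixed connection on $\det E$, has $F_A^0$ anti-self-dual, and has finite energy
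\[
e(A)=\int_X|F_A^0|^2=\int_X\Tr(F_A^0\wedge F_A^0).
\]
The space $\cM$ is the quotient of the set of instantons by unitary gauge transformations of determinant one. The involution $\cI$ is induced by $A\mapsto\gamma^*(A+\frac i2d\theta)$, where $\gamma$ is any unitary gauge transformation with $\det\gamma=e^{-i\theta}$.
\end{definition}

\begin{definition}
The set $\cZ$ consists of the isomorphism classes of rank 2 holomorphic bundles $\cE\to S$ which are stable on $\Sigma_0$ and $\Sigma_\infty$ and have $\det\cE\cong\cL\otimes\cO(a)$ with $a\in\{0,1\}$.
\end{definition}

On $\cZ_e$ we have $e=4\pi^2(2c_2-a)$, so $e$ determines $a$, $c_2$ and the underlying smooth bundle. Thus $\cZ_e$ is the space called $\cZ_{(\mathcal D,c)}$ in \cite{ow}. Its topology comes from $C^\infty$ convergence of $\dbar$--operators on that smooth bundle. The topology of $\cM_e/\cI$ comes from $C^\infty$ convergence of connections on compact sets. Each space is the quotient of a metrisable space by a group of homeomorphisms. Hence continuity can be tested on sequences, and convergent sequences have convergent representatives.

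\begin{remark}
The topologies are compared one energy level at a time, as in \cite[Section 10]{ow}. This is necessary, because an instanton can be translated off to infinity, so that energy is not continuous under convergence on compact sets.
\end{remark}

\section{Finite energy instantons as Hermitian metrics}

On a K\"ahler surface a 2--form is anti-self-dual exactly when it has type $(1,1)$ and is killed by $\Lambda$. So an instanton $A$ defines a holomorphic bundle $(E,\dbar_A)$. Call a Hermitian metric $H$ on a holomorphic bundle over $X$ an \emph{instanton metric} if its Chern connection has $\Lambda F_H^0=0$ and $e(H)=\int_X|F_H^0|^2<\infty$. Multiplying $H$ by a positive function changes neither $F_H^0$ nor its norm.

\begin{lemma}\label{dict}
Sending $A$ to $(E,\dbar_A)$, with the given metric on $E$, identifies $\cM/\cI$ with the set of isomorphism classes of pairs $(\cV,[H])$. Here $\cV\to X$ is a rank 2 holomorphic bundle with $\det\cV\cong\cL$, and $[H]$ is a conformal class of instanton metrics on $\cV$.
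\end{lemma}

\begin{proof}
Given a pair, choose a holomorphic isomorphism $\delta\colon\det\cV\to\cL$, and scale $H$ to make $\delta$ an isometry. Since $SU(2)$ is 2--connected and $X$ retracts to a 3--manifold, there is a smooth isometry $j\colon\cV\to E$ with $\det j=\delta$. It carries the Chern connection to an instanton $A$, whose class in $\cM$ does not depend on $j$. The instantons which give our pair are exactly those obtained in this way.

Any other choice of $\delta$ is $u^2\delta$ or $zu^2\delta$, with $u\colon\C^*\to\C^*$ holomorphic. Replacing $(\delta,H,j)$ by $(u^2\delta,|u|^2H,uj)$ leaves $A$ unchanged. Replacing it by $(z\delta,e^tH,e^{t/2}\gamma^{-1}j)$ adds $\frac12(dt+i\,d\theta)$ to the Chern connection, and so turns $A$ into $\gamma^*(A+\frac i2d\theta)$. Thus each pair comes from exactly one orbit of $\cI$.
\end{proof}

We need one result from gauge theory \cite{uh}, \cite[Section 4.4.2]{dk}.

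\begin{theorem}[Uhlenbeck]\label{uhl}
Let $A_n$ be unitary connections on $E\to Y\times(-1,1)$ which induce the fixed connection on $\det E$, have $F^0_{A_n}$ anti-self-dual, and have energies tending to zero. After gauge transformations of determinant one, a subsequence converges in $C^\infty$ on compact sets to a connection with $F^0=0$.
\end{theorem}

(This is equivalent to the usual $SO(3)$ statement, since the gauge transformations of determinant one give a subgroup of finite index in the $SO(3)$ gauge group.)

\section{Families of stable bundles on $\Sigma$}

The following facts are classical; see \cite{ns}, \cite[Sections 7--9]{ab} and \cite{ne}.

\begin{theorem}\label{curve}
Consider rank 2 holomorphic bundles on $\Sigma$ with determinant $\cL$.
\begin{enumerate}
\item[\rm(i)] Such a bundle is stable if and only if it has a Hermitian metric with $F^0=0$. A nonzero map between two stable ones is an isomorphism, and their endomorphisms are scalars.
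\item[\rm(ii)] The isomorphism classes of stable bundles form a compact complex manifold $\cN$. The stable $\dbar$--operators form an open set, which maps continuously to $\cN$.
\item[\rm(iii)] There is a universal holomorphic bundle $\cU\to\Sigma\times\cN$. If $\cV\to\Sigma\times W$ is a holomorphic family of stable bundles over a complex manifold $W$, then its classifying map $f\colon W\to\cN$ is holomorphic, and $\cV$ is the tensor product of $f^*\cU:=(\mathrm{id}\times f)^*\cU$ with a line bundle from $W$.
\end{enumerate}
\end{theorem}

When $W$ is a disc or a punctured disc, the line bundle in (iii) is trivial.

Write $B_r$ for the Euclidean ball of radius $r$. Choose finitely many holomorphic charts of $\cN$, each identified with $B_4$, whose balls $B_1$ cover $\cN$. Fix a distance function on $\cN$. By compactness there is $\eta_0>0$ such that any set of diameter less than $\eta_0$ which meets $B_3$ in one of the charts lies in that chart and has Euclidean diameter less than 1.

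The next lemma is an elementary relative of a theorem of Lehto and Virtanen \cite{lv}.

\begin{lemma}\label{trap}
Let $f$ be a holomorphic map from a punctured disc to $\cN$ which sends each circle centred at the puncture to a set of diameter less than $\eta_0$. If the image of $f$ meets $B_1$ in one of the charts, then it lies in $B_3$. In particular $f$ extends holomorphically over the puncture.
\end{lemma}

\begin{proof}
Suppose the image of the circle of radius $r_0$ meets $B_1$. It then lies in $B_2$, as does the mean value $m$ of $f$ on this circle. Let $J$ be the largest interval of radii containing $r_0$ whose circles are mapped into $B_3$. It is open. By Cauchy's theorem, $f$ has mean value $m$ on every circle with radius in $J$. These circles are therefore mapped into the closed unit ball about $m$, a compact subset of $B_3$. So $J$ is also closed, and it contains every radius. Riemann's theorem gives the extension.
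\end{proof}

\section{From instantons to bundles on $S$}

\begin{lemma}\label{small}
For each $\eta>0$ there is $\epsilon>0$ with the following property. If an instanton $A$ has energy less than $\epsilon$ on $Y\times(t-1,t+1)$, then $|F_A^0|<\eta$ on $Y_t$, and the restrictions of $(E,\dbar_A)$ to the curves $\Sigma_z\subset Y_t$ are stable and form a subset of $\cN$ of diameter less than $\eta$.
\end{lemma}

\begin{proof}
We may take $t=0$. The conclusions are gauge invariant, and they are open conditions on $A$ by Theorem \ref{curve}(ii). By Theorem \ref{uhl} it is enough to check them when $F_A^0=0$. In that case the restrictions are stable by Theorem \ref{curve}(i). They are all isomorphic by parallel transport along $S^1$, since $F_A$ is a scalar form pulled back from $\Sigma$.
\end{proof}

In particular $|F^0_A|\to0$ uniformly as $|t|\to\infty$, for every instanton $A$. Let $\epsilon_0$ be the constant which the lemma gives for $\eta=\eta_0$.

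\begin{proposition}\label{ext}
For each instanton $A$ there is a unique $[\cE]\in\cZ$ with $\cE|_X\cong(E,\dbar_A)$.
\end{proposition}

\begin{proof}
Choose $T$ so that $A$ has energy less than $\epsilon_0$ on $\{|t|>T-1\}$. Let $D\subset\CP$ be the union of the two discs on which $|t|>T$, and let $D^*=D\setminus\{0,\infty\}$. By Lemma \ref{small} and Theorem \ref{curve}(iii), we have $(E,\dbar_A)\cong f^*\cU$ over $\Sigma\times D^*$ for a holomorphic map $f\colon D^*\to\cN$. By Lemma \ref{trap}, $f$ extends to $D$. Glue $f^*\cU\to\Sigma\times D$ to $(E,\dbar_A)$. The determinant of the resulting bundle restricts to $\cL$ on each $\Sigma_z$, so it is $\cL\otimes\cO(a)$ for some $a\in\Z$. Tensoring with a suitable $\cO(k)$, which is trivial on $X$, makes $a\in\{0,1\}$.

Now let $[\cE],[\cE']\in\cZ$, and let $\psi\colon\cE|_X\to\cE'|_X$ be an isomorphism. The classifying maps of the two bundles agree on small punctured discs about $0$ and $\infty$, hence on the discs. So there is an isomorphism $\psi'\colon\cE\to\cE'$ over these discs. Stable bundles have only scalar endomorphisms, so $\psi=u(z)\psi'$ over the punctured discs, with $u$ holomorphic and nowhere zero. Regarding $u$ as the transition function of a line bundle on $\CP$, we get $\cE'\cong\cE\otimes\cO(k)$ for some $k$. Then $a'=a+2k$, so $k=0$.
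\end{proof}

We put $\Psi([A])=[\cE]$. By Lemma \ref{dict} this is well defined on $\cM/\cI$. To see that $\Psi$ is a bijection, it suffices to show that $\cE|_X$ has exactly one conformal class of instanton metrics for each $[\cE]\in\cZ$.

\section{Comparison of metrics}\label{compare}

Let $K$ and $H$ be Hermitian metrics, with $\det K=\det H$, on a rank 2 holomorphic bundle $\cV$ over $Y$ times an interval. Regard the identity as a holomorphic section $g$ of the Hermitian bundle $\mathrm{Hom}((\cV,K),(\cV,H))$, and put
\[
h=g^*g=K^{-1}H,\qquad N(t)=\int_{Y_t}|g|^2,\qquad \kappa(t)=\sup_{Y_t}|\Lambda F_K^0|.
\]
Since $\det h=1$, we have $|g|^2=\Tr h\ge2$, with equality only where $h=1$. An upper bound on $|g|$ bounds both $h$ and $h^{-1}$. The derivative $\nabla g$ is the difference $\Theta=h^{-1}\partial_Kh$ of the two Chern connections, and
\begin{equation}\label{theta}
\dbar\Theta=F_H^0-F_K^0 .
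\end{equation}
The curvature $R$ of the Hom bundle acts by $Rg=F_H^0g-gF_K^0$. The Bochner formula for a holomorphic section, on $X$ and on $\Sigma_z$, reads
\begin{align}
\tfrac12\Delta|g|^2&=|\nabla g|^2-\langle i\Lambda Rg,g\rangle,\label{bochner}\\
\tfrac12\Delta_\Sigma|g|^2&=|\nabla_\Sigma g|^2-\langle i\Lambda_\Sigma Rg,g\rangle.\label{bochnerS}
\end{align}
Here $\Delta=\Delta_\Sigma+\partial_\theta^2+\partial_t^2$, and the subscript $\Sigma$ refers to directions along $\Sigma_z$.

\begin{lemma}\label{convex}
If $\Lambda F_H^0=0$, then
\[
(\log N)''\ \ge\ \frac2N\int_{Y_t}|\nabla_\Sigma g|^2-2\kappa .
\]
\end{lemma}

\begin{proof}
Because $g$ is holomorphic, $\nabla_\theta g=i\nabla_tg$. Integrating \eqref{bochner} over $Y_t$ therefore gives
\[
N''\ \ge\ 4\int_{Y_t}|\nabla_tg|^2+2\int_{Y_t}|\nabla_\Sigma g|^2-2\kappa N .
\]
Also $N'=2\,\mathrm{Re}\int_{Y_t}\langle\nabla_tg,g\rangle$, so $(N')^2\le4N\int_{Y_t}|\nabla_tg|^2$. Substitute both into $(\log N)''=N''/N-(N'/N)^2$.
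\end{proof}

From now on let $[\cE]\in\cZ$. Using Theorem \ref{curve}(i), fix a smooth metric $K$ on $\cE\to S$ whose restrictions to $\Sigma_0$ and $\Sigma_\infty$ have $F^0=0$. In trivialisations coming from $S$, the coefficients of $K$ and $\dbar_\cE$ have all their derivatives bounded on $X$. Moreover
\begin{equation}\label{decay}
|F_K^0|=O(e^{-|t|}).
\end{equation}
Indeed, near $z=0$ the component of $F^0_K$ along $\Sigma$ is $O(|z|)$, and the other components contain $dz$ or $d\bar z$, whose norms are $O(|z|)$. The other end is the same.

A parallel endomorphism of $\cE$ over $\Sigma_0$ or $\Sigma_\infty$ is holomorphic, and hence scalar. So $\nabla_\Sigma^*\nabla_\Sigma$ has positive first eigenvalue on trace-free endomorphisms over these two curves, and the eigenvalue stays away from zero for nearby connections. We can therefore choose $\lambda,T_0,M>0$ such that
\begin{enumerate}
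\item[(a)] $\int_{\Sigma_z}|\nabla_\Sigma\phi|^2\ge18\lambda\int_{\Sigma_z}|\phi|^2$ for all trace-free endomorphisms $\phi$ of $(\cE,K)|_{\Sigma_z}$, when $|t|\ge T_0$;
\item[(b)] $\kappa(t)\le\lambda/4$ when $|t|\ge T_0$, and $\kappa(t)\le M$ for all $t$.
\end{enumerate}
We choose them with room to spare. Then (a) and (b) continue to hold, with the same $K$ and the same constants, for every holomorphic structure close enough to $\dbar_\cE$ in $C^1(S)$.

\begin{lemma}\label{poincare}
If $\det H=\det K$ and $|t|\ge T_0$, then
\[
\int_{\Sigma_z}|\nabla_\Sigma g|^2\ \ge\ \lambda\int_{\Sigma_z}\bigl(|g|^2-2\bigr).
\]
\end{lemma}

\begin{proof}
Apply (a) to $\phi=(g^*g)^0/|g|$. The product rule gives $|\nabla_\Sigma\phi|\le3|\nabla_\Sigma g|$. On the other hand $|h^0|^2=\frac12(\Tr h)^2-2\det h=\frac12|g|^4-2$, so
\[
|\phi|^2=\tfrac12|g|^2-2|g|^{-2}\ \ge\ \tfrac12\bigl(|g|^2-2\bigr).\qedhere
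\]
\end{proof}

Finally, a bound on $N$ controls all derivatives of $h$. This is a case of the interior estimate of Bando and Siu \cite{bs}. We include the short maximum principle proof. It is modelled on Calabi's third order estimate in the form given in \cite{pss}; compare \cite[Section 3]{wyy}.

\begin{lemma}\label{interior}
Suppose that $\Lambda F_H^0=0$, $\det H=\det K$ and $N\le B$ for $|t-\tau|\le3$. Then $h$, $h^{-1}$ and each covariant derivative of $h$ are bounded on $Y_\tau$, by constants independent of $H$ and $\tau$. The constants are uniform when $\dbar_\cE$ varies in a sequence converging in $C^\infty(S)$.
\end{lemma}

\begin{proof}
Let $C$ denote constants of the stated kind. By \eqref{bochner} we have $\Delta|g|^2\ge-2M|g|^2$. The mean value inequality \cite[Theorem 9.20]{gt} then gives $|g|^2\le C$ for $|t-\tau|\le2$. On this region $H$ and $K$ are uniformly equivalent, and \eqref{bochner} gives
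\begin{equation}\label{lower}
\Delta|g|^2\ge C^{-1}|\Theta|^2-C .
\end{equation}

Now take norms and derivatives using $H$ and the Levi-Civita connection, in a unitary frame. Equation \eqref{theta} says that $\nabla_{\bar k}\Theta_j=(F_K^0-F_H^0)_{j\bar k}$. By the Bianchi identity,
\[
\sum_k\nabla_k(F_H^0)_{j\bar k}=\nabla_j\sum_k(F_H^0)_{k\bar k}=0 .
\]
Since $\nabla F_K^0=O(1+|\Theta|)$, it follows that $\sum_k\nabla_k\nabla_{\bar k}\Theta=O(1+|\Theta|)$. Reversing the order of the derivatives adds only a Ricci curvature term, because $\Lambda F^0_H=0$. Hence
\[
\Delta|\Theta|^2\ge2|\nabla\Theta|^2-C(1+|\Theta|^2).
\]
Let $\chi(t)$ be a cutoff function supported in $|t-\tau|<2$ and equal to 1 for $|t-\tau|\le1$. Absorbing the cross term into $2\chi^2|\nabla\Theta|^2$ gives $\Delta(\chi^2|\Theta|^2)\ge-C(1+|\Theta|^2)$. By \eqref{lower}, for a large constant $C_1$ the function $w=\chi^2|\Theta|^2+C_1|g|^2$ satisfies $\Delta w\ge|\Theta|^2-C$. At a point where $w$ takes its maximum over $|t-\tau|\le2$, either $\chi=0$ or $|\Theta|^2\le C$. So $w\le C$, and $\nabla_Kh$ is bounded for $|t-\tau|\le1$.

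Contracting \eqref{theta} gives the elliptic equation
\[
\Lambda\dbar\partial_Kh=\Lambda(\dbar h\wedge h^{-1}\partial_Kh)-h\Lambda F_K^0,
\]
whose right side is now bounded. The $L^p$ and Schauder estimates finish the proof.
\end{proof}

\section{Injectivity of $\Psi$}

Each conformal class of metrics on $\cE|_X$ has one member with $\det H=\det K$. We always work with that member.

\begin{proposition}\label{unique}
The bundle $\cE|_X$ has at most one instanton metric with $\det H=\det K$. Consequently $\Psi$ is injective.
\end{proposition}

\begin{proof}
Let $H$ be such a metric. By Lemmas \ref{dict} and \ref{small} and by \eqref{decay}, we have $|F_H^0|+|F_K^0|\le\lambda/2$ for large $|t|$. For such $t$, Lemma \ref{poincare} and the integral of \eqref{bochnerS} give
\[
\lambda\int_{\Sigma_z}\bigl(|g|^2-2\bigr)\le\int_{\Sigma_z}|\nabla_\Sigma g|^2=\int_{\Sigma_z}\langle i\Lambda_\Sigma Rg,g\rangle\le\frac\lambda2\int_{\Sigma_z}|g|^2 .
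\]
Thus $N\le4$ for large $|t|$. By Lemma \ref{interior}, $H$ is uniformly equivalent to $K$ on $X$.

Now let $H_1,H_2$ be two such metrics, and apply Lemma \ref{convex} with $(H_1,H_2)$ in place of $(K,H)$. Then $\kappa=0$, so $\log N$ is a bounded convex function on $\R$. It is therefore constant, and the lemma shows that $\nabla_\Sigma g=0$. So $h=g^*g$ is parallel, and hence holomorphic, on each $\Sigma_z$. For large $|t|$ the bundle $\cE|_{\Sigma_z}$ is stable, which forces $h=1$ there. The constant $N$ thus equals 2, and $h=1$ everywhere.
\end{proof}

\section{From bundles on $S$ to instantons}

We start from the following theorem \cite[Theorem 1]{d2}.

\begin{theorem}[Donaldson]\label{dirichlet}
Let $\cV$ be a holomorphic bundle on a compact connected K\"ahler manifold with nonempty smooth boundary. Every smooth Hermitian metric on $\cV$ over the boundary extends to a smooth Hermitian metric $H$ with $\Lambda F_H=0$.
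\end{theorem}

\begin{proposition}\label{exist}
The bundle $\cE|_X$ has an instanton metric $H$ with $\det H=\det K$ and $N\le B$, where $B$ depends only on $\lambda$, $T_0$ and $M$. Consequently $\Psi$ is surjective.
\end{proposition}

\begin{proof}
Apply Theorem \ref{dirichlet} on $Y\times[-T,T]$ with boundary value $K$, and rescale conformally. This gives a metric $H_T$ with $\Lambda F^0_{H_T}=0$ and $\det H_T=\det K$, whose function $N$ has $N(\pm T)=2$. Put $v=\log N$. Wherever $N\ge4$, Lemmas \ref{convex} and \ref{poincare} and condition (b) give
\[
v''\ge2\lambda\Bigl(1-\frac2N\Bigr)-\frac\lambda2\ge\frac\lambda2\quad\text{if }|t|\ge T_0,
\qquad\quad v''\ge-2M\quad\text{if }|t|<T_0 .
\]
Suppose that $N$ has its maximum at $t_0$ and that $N(t_0)>4$. Let $t_0+s$ be the first later time at which $N=4$, and set $P=T_0(\lambda+4M)$. Since $v'(t_0)=0$, we have $v'(t_0+r)\ge\lambda r/2-P$ for $0\le r\le s$. Hence
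\[
\log4-v(t_0)\ \ge\ \frac{\lambda s^2}4-Ps\ \ge\ -\frac{P^2}\lambda .
\]
So in all cases $N\le B:=4e^{P^2/\lambda}$, whatever the value of $T$.

By Lemma \ref{interior}, for some sequence $T\to\infty$ the metrics $H_T$ converge in $C^\infty$ on compact sets. The limit $H$ satisfies $\Lambda F_H^0=0$, $\det H=\det K$ and $N\le B$. By the same lemma, $\Theta$ and $F_H^0$ are bounded on $X$.

It remains to bound the energy. From \eqref{theta} and $\dbar F_H^0=\dbar F_K^0=0$ we get
\[
\Tr(F_H^0\wedge F_H^0)-\Tr(F_K^0\wedge F_K^0)=\dbar\beta,\qquad
\beta=\Tr\bigl(\Theta\wedge(F_H^0+F_K^0)\bigr).
\]
The form $\beta$ has type $(2,1)$, so $\dbar\beta=d\beta$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_{Y\times[-T,T]}|F_H^0|^2=\int_{Y\times[-T,T]}\Tr(F_K^0\wedge F_K^0)+\int_{\partial(Y\times[-T,T])}\beta .
\end{equation}
The right side is bounded as $T\to\infty$, since $K$ is smooth on $S$ and $\beta$ is bounded. So $H$ has finite energy.
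\end{proof}

\begin{proposition}\label{energy}
This metric has $e(H)=2\pi^2\bigl(4c_2(\cE)-c_1(\cE)^2\bigr)$. Hence $\Psi$ maps $\cM_e/\cI$ bijectively onto $\cZ_e$.
\end{proposition}

\begin{proof}
Now that $H$ is known to have finite energy, Lemmas \ref{dict} and \ref{small} show that $F_H^0\to0$ on the ends. So does $F_K^0$, by \eqref{decay}, and $\Theta$ is bounded. The boundary term in \eqref{stokes} therefore tends to zero. Thus $e(H)=\int_S\Tr(F_K^0\wedge F_K^0)$, which has the stated value by Chern--Weil theory.
\end{proof}

\section{Continuity of $\Psi$ and its inverse}

The next two propositions complete the proof of Theorem \ref{main}. In both, it is enough to obtain the required convergence along a subsequence, because the argument applies equally to every subsequence.

\begin{proposition}
The map $\Psi^{-1}\colon\cZ_e\to\cM_e/\cI$ is continuous.
\end{proposition}

\begin{proof}
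Let $\dbar_n\to\dbar_\cE$ be operators on one smooth bundle over $S$ which represent elements of $\cZ_e$. The operators they induce on the determinant differ from that of $\cE$ by $(0,1)$--forms $\alpha_n\to0$. These determinants are all isomorphic, so the classes $[\alpha_n]$ lie in the period lattice in $H^{0,1}(S)$, and vanish for large $n$. Thus $\alpha_n=\dbar u_n$ with $u_n\to0$. After conjugating by the scalars $e^{u_n/2}$, we may assume that $\alpha_n=0$.

Keep the metric $K$ chosen for $\cE$. For large $n$, conditions (a) and (b) hold for $\dbar_n$ with the same constants. The proof of Proposition \ref{exist} did not use \eqref{decay}, so it gives instanton metrics $H_n$ for $\dbar_n$ with $\det H_n=\det K$ and $N\le B$. By Lemma \ref{interior}, a subsequence converges in $C^\infty$ on compact sets to a metric $H$ on $\cE|_X$ with $\Lambda F_H^0=0$ and $N\le B$. By Lemma \ref{interior} and \eqref{stokes}, $H$ is an instanton metric.

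Now form instantons as in Lemma \ref{dict}. We may use the same $\delta$, and so the same conformal factor, for $H$ and for every $H_n$. If $j$ is the isometry chosen for $H$, choose $j\circ(H^{-1}H_n)^{1/2}$ for $H_n$. The resulting instantons converge in $C^\infty$ on compact sets.
\end{proof}

\begin{proposition}
The map $\Psi\colon\cM_e/\cI\to\cZ_e$ is continuous.
\end{proposition}

\begin{proof}
Let $A_n\to A_\infty$ be instantons of energy $e$. Choose $T$ so that $A_\infty$ has energy less than $\epsilon_0$ on $\{|t|>T-1\}$. The total energies agree, so the same holds for $A_n$ when $n$ is large. The construction in Proposition \ref{ext} can then be made with the same discs for all these $n$. We show that both the pieces and the gluing maps converge. Let $D$ now be either one of the two discs.

The classifying maps $f_n$ converge to $f_\infty$ pointwise on $D^*$. Pick a point of $D^*$ and a chart whose ball $B_1$ contains its image under $f_\infty$. By Lemma \ref{trap}, $f_\infty$ and all $f_n$ with $n$ large map $D$ into $\overline{B_3}$ in this chart. By Vitali's theorem, $f_n\to f_\infty$ in $C^\infty$ on compact subsets of $D$. Over $\Sigma\times B_4$ we may identify $\cU$ smoothly with $E$, in such a way that $\det\cU$ is identified holomorphically with $\cL$. Then $f_n^*\cU=(E,\dbar_n)$ over $\Sigma\times D$, with $\dbar_n\to\dbar_\infty$.

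Choose isomorphisms $\phi_n\colon(E,\dbar_n)\to(E,\dbar_{A_n})$ over $\Sigma\times D^*$. Each $\det\phi_n$ is a nowhere zero holomorphic function of $z$. Multiplying $\phi_n$ by such a function, we arrange that $\det\phi_n$ is $1$ or $z$. Passing to a subsequence, we make it independent of $n$.

We claim that the norms $\|\phi_n\|_{L^2(\Sigma_z)}$ are uniformly bounded for $z$ in a compact subset of $D^*$. If not, they tend to infinity along a subsequence at points $z_n\to z\in D^*$. Divide the restriction of $\phi_n$ to $\Sigma_{z_n}$ by its norm. By elliptic estimates on $\Sigma$, a further subsequence converges to a nonzero holomorphic map with zero determinant between two stable bundles. This contradicts Theorem \ref{curve}(i).

By the claim and elliptic estimates for $\dbar$, a subsequence of the $\phi_n$ converges in $C^\infty$ on compact subsets of $\Sigma\times D^*$. The limit $\phi_\infty\colon(E,\dbar_\infty)\to(E,\dbar_{A_\infty})$ is holomorphic and has the same determinant, so it is an isomorphism. Do this on both discs, and glue by $\phi_n$ for each $n\le\infty$. The glued bundles all have the same determinant. By the uniqueness in Proposition \ref{ext}, tensoring them with one fixed $\cO(k)$ gives the classes $\Psi([A_n])$.

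Finally we place these holomorphic structures on one smooth bundle. Shrink the pieces to $\{|t|<T+2\}$ and $\{|t|>T+1\}$, where the second includes $\Sigma_0$ and $\Sigma_\infty$. Let $\chi(t)$ be a cutoff function equal to 1 for $|t|\le T+2$ and to 0 for $|t|\ge T+3$. For large $n$,
\[
\gamma_n=1+\chi\,(\phi_\infty^{-1}\phi_n-1)
\]
is an automorphism of $E$ over the second piece, and $\gamma_n\to1$. Replacing $\dbar_n$ by $\gamma_n\dbar_n\gamma_n^{-1}$ changes the gluing map to $\phi_\infty$. We now have $\dbar$--operators on a fixed bundle over $S$ which converge in $C^\infty$. Hence $\Psi([A_n])\to\Psi([A_\infty])$.
\end{proof}

\end{document}
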